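\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\fN}{\mathfrak N}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}

\title[Hilbert transforms along homogeneous curves]{A short proof of the sharp
maximal inequality for Hilbert transforms along homogeneous curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Roos, Seeger and Yung proved that the supremum over $u\in U$ of the Hilbert
transforms along the curves $(t,u\gamma(t))$ has $L^p$ operator norm comparable
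to $\sqrt{\log\fN(U)}$ for $2<p<\infty$. Here $\gamma$ is homogeneous of degree
$b>1$, and $\fN(U)$ counts the dyadic scales of $U$. We give a short proof of
both bounds from textbook tools. It does not use the Chang--Wilson--Wolff
inequality, a Cotlar inequality, or Seeger's localization theorem. The local
smoothing estimate, which earlier proofs quote, is proved as well.
\end{abstract}

\maketitle

\section{Introduction}

Fix $b>1$ and real numbers $c_\pm\ne0$. Let $\gamma(t)=c_\pm|t|^b$ for
$\pm t\ge0$. For a Schwartz function $f$ on $\R^2$ and a nonempty set
$U\subset(0,\infty)$, put
\[
H^{(u)}f(x)=\mathrm{p.v.}\int_\R f(x_1-t,x_2-u\gamma(t))\frac{dt}t,\qquad
\cH^Uf=\sup_{u\in U}|H^{(u)}f|,
\]
and let $\fN(U)=1+\#\{n\in\Z:[2^n,2^{n+1}]\cap U\neq\emptyset\}$.

\begin{thm}[Guo--Roos--Seeger--Yung \cite{GRSY}]
For $2<p<\infty$,
\[
\|\cH^U\|_{L^p\to L^p}\approx\sqrt{\log\fN(U)},
\]
with constants depending only on $p$, $b$ and $|c_+/c_-|$. In particular,
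$\cH^U$ is bounded on $L^p$ if and only if $\fN(U)<\infty$. The lower bound
holds for all $1<p<\infty$.
\end{thm}

\subsection*{Known proofs}
The proof in \cite{GRSY} splits $H^{(u)}$ into a smooth part and an oscillatory
part. For the smooth part it uses the Chang--Wilson--Wolff inequality
\cite{CWW}, a comparison of martingale differences with Littlewood--Paley
projections \cite{GHS}, and a Cotlar inequality. For the oscillatory part it
quotes the local smoothing theorem of Mockenhaupt, Seeger and Sogge
\cite{MSS93} and a variant of Seeger's localization theorem for multipliers
\cite{See}. The lower bound is first proved in $L^2$, using H\"older estimates
for the multiplier and a version of Karagulyan's construction \cite{Kar}. It is
carried over to $p>2$ by means of a separate upper bound for lacunary sets at an
exponent below $2$.

Wan \cite{Wan} gave a second proof, which extends to higher dimensions. It also
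relies on the Chang--Wilson--Wolff inequality, Seeger's theorem, quoted local
smoothing estimates, and the Karagulyan-type proposition of \cite{GRSY}. The
sequel \cite{GRSY2} treats $p\le2$ and takes the logarithmic bounds from
\cite{GRSY}. We know of no other proof.

\subsection*{What is new}
Our contribution is the proof. We keep the splitting of \cite{GRSY} and its
standard Sobolev and Littlewood--Paley reductions, and replace each of the main
arguments.

\begin{enumerate}
\item The lower bound (Section~\ref{s:lower}) is a single induction that works
for all $p$ at once. It uses only that the multiplier is homogeneous,
continuous, and different on the two axes. It needs no H\"older estimates, no
frequency cutoffs and no upper bound for lacunary sets.

\item For the smooth part (Section~\ref{s:smooth}), the factor $\sqrt{\log N}$
comes from differentiating an $\ell^q$ norm, $q\approx\log N$, along the heat
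flow. Writing the symbol as $\xi_1a_1+\xi_2a_2$, and running the flow in $x_i$
for the $i$th term, removes the need for a Cotlar inequality.

\item For the oscillatory part (Section~\ref{s:osc}), one interpolation with an
$\ell^1$-valued estimate replaces Seeger's theorem.
\end{enumerate}

Sections \ref{s:prelim}--\ref{s:osc} prove the theorem from the local smoothing
estimate that \cite{GRSY} also takes as given. Section~\ref{s:ls} proves that
estimate too. Any power gain suffices there, so no Kakeya or Nikodym maximal
theorem is needed.

Several ideas are borrowed. The adaptive bisection in Section~\ref{s:lower} is
the idea behind the tree systems of Karagulyan \cite{Kar}, who credits
Niki\v sin and Ul'janov; for lines, an $L^p$ version is in \cite{LMP}.
Lemma~\ref{heat} belongs to vector-valued Littlewood--Paley--Stein theory
\cite{MTX}, and its proof adapts the classical computation in
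\cite[Ch.~IV]{St70}. The interpolation in Section~\ref{s:osc} is a dual form of a
device of Nagel, Stein and Wainger \cite{NSW}. Section~\ref{s:ls} follows the
scheme of \cite{MSS92}. Its Step~2 is Mockenhaupt's square function bound
\cite{Mo}, and its Step~3 replaces the maximal function argument of \cite{MSS92}.

\section{Preliminaries}\label{s:prelim}

A linear change of the variable $x_2$ reduces matters to $c_+=1$, which gives
the stated dependence of the constants. We write $a(D)$ for the operator with
Fourier multiplier $a(\xi)$, and set
\[
\Gamma(t)=(t,\gamma(t)),\qquad \delta_j\xi=(2^j\xi_1,2^{jb}\xi_2),\qquad
a^\sharp(\xi)=\sum_{j\in\Z}a(\delta_j\xi).
\]

\subsection*{Standard tools}
We use van der Corput's lemma, one-dimensional stationary phase
\cite[\S1.1]{Sog}, Riesz--Thorin interpolation for the spaces $L^p(\ell^q)$
\cite{BP}, and the following facts, valid for $1<p<\infty$. For the first two,
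see \cite{St70,St93}.

\begin{itemize}
\item[(A)] Let $M_i$ be the Hardy--Littlewood maximal operator in $x_i$, and let
$M=M_1M_2$. These operators are bounded on $L^p$ and on $L^p(\ell^2)$. If $a$ is
a Schwartz function and $K$ is the kernel of $a(\lambda_1D_1,\lambda_2D_2)$,
$\lambda_i>0$, then $|K|*|g|\le C_aMg$. Here $C_a$ is a fixed Schwartz seminorm
of $a$.

\item[(B)] For $\psi\in C_c^\infty(\R\setminus\{0\})$, the maps
$f\mapsto(\psi(2^kD_i)f)_k$ and $f\mapsto(\psi(2^kD_1)\psi(2^lD_2)f)_{k,l}$ are
bounded from $L^p$ to $L^p(\ell^2)$. If $\widehat g_k$ is supported where
$|\xi_1|\approx2^k$, then $\|\sum g_k\|_p\lesssim\|(\sum|g_k|^2)^{1/2}\|_p$.

\item[(C)] The maximal operator along the single curve $\Gamma$,
$M_\Gamma g(x)=\sup_{r>0}r^{-1}\int_{-r}^r|g(x-\Gamma(t))|\,dt$, is bounded on
$L^p$ \cite{SW,DR}.
\end{itemize}

\subsection*{The multiplier}
Let $\chi\ge0$ be smooth, even and supported in $\{1/2<|t|<2\}$, with
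$\sum_j\chi(2^{-j}t)=1$ for $t\ne0$. Then $H^{(u)}=m(D_1,uD_2)$, where
\[
m=\sigma^\sharp,\qquad \sigma(\xi)=\int e^{-i\xi\cdot\Gamma(t)}\chi(t)\frac{dt}t .
\]
Since $\sigma(0)=0$, van der Corput's lemma gives
$|\sigma(\xi)|\lesssim\min(|\xi|,|\xi|^{-1/2})$. Hence $m$ is bounded, and it is
continuous on $\R^2\setminus\{0\}$. The homogeneity of $\gamma$ gives
\begin{equation}\label{hom}
m(\lambda\xi_1,\lambda^b\xi_2)=m(\xi),\qquad\lambda>0 .
\end{equation}
From $\int_0^\infty t^{-1}\sin t\,dt=\pi/2$ we get
\begin{equation}\label{axes}
\im m(1,0)=-\pi,\qquad \im m(0,1)=-\frac{\pi}{2b}(\sgn c_+-\sgn c_-).
\end{equation}
As $b>1$, it follows that $m(1,0)\ne m(0,1)$.

\subsection*{The splitting}
By \eqref{hom}, $H^{(u)}=m(sD)$ with $s=u^{-1/(b-1)}$. As $u$ runs over $U$, the
parameter $s$ runs over a set covered by $O(\fN(U))$ intervals of the form
$[s_n,2s_n]$.

Integration by parts shows that $\sigma$ and its derivatives decay rapidly
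outside a region $C^{-1}\le|\xi_1/\xi_2|\le C$. Choose
$\chi_0\in C_c^\infty(\R\setminus\{0\})$ equal to $1$ on $\pm[C^{-1},C]$, and let
$\beta(\xi)=\chi(|\xi|)\chi_0(\xi_1/\xi_2)$. Then
\begin{equation}\label{split}
\sigma(\xi)=a(\xi)+\sum_{R=1,2,4,\dots}\beta(\xi/R)\sigma(\xi),
\end{equation}
where $a$ is a Schwartz function with $a(0)=0$. The upper bound in the theorem
therefore follows from the next two propositions, by summing over $R$.

\begin{prop}\label{smooth}
Let $2<p<\infty$, and let $a$ be a Schwartz function with $a(0)=0$. If
$S=\bigcup_{n=1}^N[s_n,2s_n]$ with $s_n>0$, then
\[
\Big\|\sup_{s\in S}|a^\sharp(sD)f|\Big\|_p\lesssim\sqrt{\log(1+N)}\,\|f\|_p .
\]
\end{prop}

\begin{prop}\label{osc}
Let $2<p<\infty$, $\beta\in C_c^\infty(\{\xi_1\xi_2\ne0\})$ and
$\phi\in C_c^\infty(\R\setminus\{0\})$. For $R=1,2,4,\dots$ put
\begin{equation}\label{kappa}
\kappa_R(\xi)=\kappa_R[\beta,\phi](\xi)
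=\beta(\xi/R)\int e^{-i\xi\cdot\Gamma(t)}\phi(t)\,dt .
\end{equation}
Then there is $\eps=\eps_p>0$ such that
\[
\Big\|\sup_{s>0}|\kappa_R^\sharp(sD)f|\Big\|_p\lesssim R^{-\eps}\|f\|_p .
\]
\end{prop}

The constants here may depend on $a,\beta,\phi$. In every series of multipliers
that we use, the sum of the absolute values is bounded. Such a series may be
applied to a Schwartz function term by term, at every point.

\section{The lower bound}\label{s:lower}

Let $1<p<\infty$. Put $m_0=m(1,0)$, $m_\infty=m(0,1)$ and $d=|m_0-m_\infty|>0$.
By continuity and \eqref{hom}, there is $K>1$ such that
\begin{equation}\label{limits}
|m(1,v)-m_0|\le\frac d{10}\quad(0<v\le K^{-1}),\qquad
|m(1,v)-m_\infty|\le\frac d{10}\quad(v\ge K).
\end{equation}
Let $n\ge1$, and let $V\subset U$ consist of $2^n$ points with consecutive
ratios at least $K^2$. Such a set exists whenever $2^n\le c\,\fN(U)$, with
$c=c(K)>0$. We show that $\|\cH^U\|_{L^p\to L^p}\gtrsim\sqrt n$. This suffices,
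since bounded values of $\fN(U)$ are covered by
$\|H^{(u)}\|_{L^p\to L^p}\ge\|m\|_\infty\ge\pi$.

Let $Q=[0,1]^2$, and let $\cD_k$ be the partition of $V$ into $2^k$ consecutive
blocks of equal size. For $k=0,\dots,n$ we construct a bounded real function
$f_k$ supported in $Q$, and a measurable map $I_k:Q\to\cD_k$, such that
\begin{equation}\label{ind}
\int_Q\min_{u\in I_k(x)}H^{(u)}f_k(x)\,dx\ge\frac{kd}5,\qquad
\int_Q\cosh\frac{f_k}{\sqrt n}\le e^{k/n}.
\end{equation}
Here $H^{(u)}$ acts on $L^2$, and it preserves real functions. We use the
Riemann--Lebesgue lemma in the following form: if $F\in L^1(\R^2)$ and $\Theta$
is continuous and $2\pi$-periodic, then
\begin{equation}\label{RL}
\int F(x)\Theta(\xi\cdot x)\,dx\longrightarrow
\Big(\int F\Big)\,\frac1{2\pi}\int_0^{2\pi}\Theta\qquad(|\xi|\to\infty).
\end{equation}

Start with $f_0=0$ and $I_0=V$. Suppose that $k<n$ and that $f_k$ and $I_k$ have
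been fixed. For $I\in\cD_k$, let $E_I=\{x\in Q:I_k(x)=I\}$, let $I^-$ and $I^+$
be the lower and upper halves of $I$, and let $v_I=K\max I^-$. Thus
$u/v_I\le K^{-1}$ on $I^-$ and $u/v_I\ge K$ on $I^+$. For large $\lambda$, define
\[
\theta_I(x)=\lambda x_1+\lambda^bx_2/v_I,\qquad
g=\sum_{I\in\cD_k}\one_{E_I}\cos\theta_I,\qquad f_{k+1}=f_k+g .
\]
For $x\in E_I$, put $I_{k+1}(x)=I^-$ if
$\re(m_0e^{i\theta_I(x)})\ge\re(m_\infty e^{i\theta_I(x)})$, and put
$I_{k+1}(x)=I^+$ otherwise.

Let $\lambda\to\infty$. By \eqref{hom},
$m(\lambda+\xi_1,u(\lambda^b/v_I+\xi_2))\to m(1,u/v_I)$ boundedly for every
$\xi$. Apply Plancherel's theorem to the functions $\one_{E_I}e^{i\theta_I}$ and
take real parts. For each $u\in V$ this gives
\[
H^{(u)}g=\sum_I\one_{E_I}\re\big(m(1,u/v_I)e^{i\theta_I}\big)+o(1)
\quad\text{in }L^2 .
\]
By \eqref{limits} and the choice of $I_{k+1}$,
\begin{align*}
\int_Q\min_{u\in I_{k+1}(x)}H^{(u)}g(x)\,dx
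&\ge\sum_I\int_{E_I}\max\big\{\re(m_0e^{i\theta_I}),\re(m_\infty e^{i\theta_I})\big\}
-\frac d{10}-o(1)\\
&=\frac d\pi-\frac d{10}-o(1).
\end{align*}
The last step uses \eqref{RL} and $\max\{y,z\}=\frac12(y+z)+\frac12|y-z|$. Since
$\frac1\pi-\frac1{10}>\frac15$ and $I_{k+1}(x)\subset I_k(x)$, the first
inequality in \eqref{ind} holds for $k+1$ when $\lambda$ is large. Next,
$|g|\le1$, so
\[
\cosh\frac{f_{k+1}}{\sqrt n}\le\cosh\frac{f_k}{\sqrt n}\,\cosh\frac1{\sqrt n}
+\sinh\frac{f_k}{\sqrt n}\,\sinh\frac g{\sqrt n}.
\]
The integral of the last term tends to $0$ by \eqref{RL}, and
$\cosh(1/\sqrt n)<e^{1/n}$. So the second inequality in \eqref{ind} also holds
for $k+1$ when $\lambda$ is large.

For $k=n$, \eqref{ind} gives
\[
\int_Q\max_{u\in V}|H^{(u)}f_n|\ge\frac{nd}5,\qquad \|f_n\|_p\le C_p\sqrt n .
\]
Approximating $f_n$ by Schwartz functions in $L^2\cap L^p$, and using $|Q|=1$,
we conclude that $\|\cH^U\|_{L^p\to L^p}\gtrsim\sqrt n$. \qed

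\section{The smooth part}\label{s:smooth}

\begin{lem}\label{heat}
Let $2<p<\infty$ and $F_1,\dots,F_N\in L^p(\R^2)$. Then
\[
\big\|\max_n|F_n|\big\|_p\le C_p\sqrt{\log(1+N)}\,\|G\|_p,\qquad
G=\Big(\int_0^\infty\max_n\big|\partial_1e^{t\partial_1^2}F_n\big|^2dt\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
We may assume that $F=(F_1,\dots,F_N)$ is real. Let $q=p+\log N$, so that
$|v|_\infty\le|v|_q\le e|v|_\infty$ on $\R^N$. The function $\Phi(v)=|v|_q^p$ is
$C^2$, and for $v\ne0$
\[
\Phi''(v)[w,w]=p(q-1)|v|_q^{p-q}\sum_n|v_n|^{q-2}w_n^2
-p(q-p)|v|_q^{p-2q}\Big(\sum_n|v_n|^{q-2}v_nw_n\Big)^2 .
\]
By H\"older's inequality this is at most $pq\,|v|_q^{p-2}|w|_q^2$.

Let $V_t=e^{t\partial_1^2}F$. In $L^p$, $V_t$ tends to $F$ as $t\to0$ and to $0$
as $t\to\infty$. For $t>0$ all its $x_1$-derivatives lie in $L^p$. Also
$|V_t|_q\le M_1(|F|_q)$. Integrating by parts in $x_1$, we find
\begin{align*}
\big\||F|_q\big\|_p^p
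&=-\int_0^\infty\frac d{dt}\int\Phi(V_t)\,dx\,dt
=\int_0^\infty\!\!\int\Phi''(V_t)[\partial_1V_t,\partial_1V_t]\,dx\,dt\\
&\le e^2pq\int\big(M_1(|F|_q)\big)^{p-2}G^2\,dx
\le C_p\,q\,\big\||F|_q\big\|_p^{p-2}\|G\|_p^2 .
\end{align*}
Hence $\||F|_q\|_p^2\le C_p\,q\,\|G\|_p^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
By the fundamental theorem of calculus,
\[
\sup_{s\in S}|a^\sharp(sD)f|\le\max_n|a^\sharp(s_nD)f|
+\int_1^2\max_n\big|(\xi\cdot\nabla a)^\sharp(ss_nD)f\big|\frac{ds}s .
\]
The function $\xi\cdot\nabla a$ satisfies the same hypotheses as $a$. So it
suffices to bound $\max_n|F_n|$, where $F_n=a^\sharp(s_nD)f$, uniformly in
$s_1,\dots,s_N$. Note that $F_n\in L^2\cap L^\infty$.

Since $a(0)=0$, we can write $a=\xi_1a_1+\xi_2a_2$ with Schwartz functions
$a_i$: use Taylor's formula near $0$ and $\xi_ia/|\xi|^2$ away from $0$. We treat
the case $a=\xi_1a_1$. For $a=\xi_2a_2$, exchange the two variables, and the
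factors $2^j$ and $2^{jb}$, in what follows.

Choose $\psi\in C_c^\infty(\R\setminus\{0\})$ with
$\sum_k\psi(2^{-k}\xi_1)^2=1$ for $\xi_1\neq0$. Let $f_k=\psi(2^{-k}D_1)f$ and
$w(r)=\min(r,1/r)$. In the variables $y=(2^{-k}\xi_1,s2^{jb}\xi_2)$, the operator
$\sqrt t\,\partial_1e^{t\partial_1^2}\,a(s\delta_jD)\,\psi(2^{-k}D_1)$ has
multiplier
\[
i\tau y_1e^{-\tau^2y_1^2}\cdot ry_1a_1(ry_1,y_2)\cdot\psi(y_1),\qquad
\tau=2^k\sqrt t,\quad r=s2^{j+k}.
\]
Since $|y_1|\approx1$ on its support, each Schwartz seminorm of this function is
$O(w(\tau)w(r))$. Apply the operator to $f_k$, use (A), and sum over $j$ and $k$.
Uniformly in $s>0$, we get
\[
\sqrt t\,\big|\partial_1e^{t\partial_1^2}a^\sharp(sD)f\big|
\lesssim\sum_kw(2^k\sqrt t)\,Mf_k
\lesssim\Big(\sum_kw(2^k\sqrt t)\,(Mf_k)^2\Big)^{1/2}.
\]
Squaring and integrating against $dt/t$ gives $G^2\lesssim\sum_k(Mf_k)^2$. Thus
$\|G\|_p\lesssim\|f\|_p$ by (A) and (B), and Lemma~\ref{heat} completes the proof.
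\end{proof}

\section{The oscillatory part}\label{s:osc}

Let $X=\R^2\times[1,2]$, with variables $(x,s)$, and let $\kappa_R$ be as in
\eqref{kappa}. The following local smoothing estimate is proved in
Section~\ref{s:ls}.

\begin{lem}\label{ls}
$\|\kappa_R(sD)f\|_{L^4(X)}\lesssim R^{-\frac14-\frac1{40}}\|f\|_4$.
\end{lem}

For fixed $s$, the operator $\kappa_R(sD)$ has norm $O(R^{-1/2})$ on $L^2$, by
van der Corput's lemma, and norm $O(1)$ on $L^\infty$. Interpolation gives, for
$2<q<\infty$,
\begin{equation}\label{lsq}
\|\kappa_R(sD)f\|_{L^q(X)}\lesssim R^{-\frac1q-\alpha(q)}\|f\|_q,\qquad
\alpha(q)=\tfrac1{10}\min\big(\tfrac1q,\tfrac12-\tfrac1q\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{osc}]
\emph{Step 1: an $\ell^2$-valued estimate.}
Consider $T:(f_j)_j\mapsto(\kappa_R(s\delta_jD)f_j)_j$. Rescaling \eqref{lsq} for
each $j$ and summing $q$th powers, we get
\[
\|T\|_{L^q(\ell^q)\to L^q(X;\ell^q)}\lesssim R^{-\frac1q-\alpha(q)}.
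\]
The operator $\kappa_R(\delta_jD)$ is the composition of $\beta(\delta_jD/R)$
with $g\mapsto\int g(\cdot-\Gamma(2^jt))\phi(t)\,dt$. So its kernel $K_j$
satisfies $\sup_j|K_j|*|g|\lesssim MM_\Gamma g$. By (A), (C) and duality,
\[
\Big\|\sum_j|K_j|*|f_j|\Big\|_r\lesssim\Big\|\sum_j|f_j|\Big\|_r,
\qquad 1<r<\infty .
\]
This inequality is invariant under dilation by $s$. Hence
$\|T\|_{L^r(\ell^1)\to L^r(X;\ell^1)}\lesssim1$.

For large $r$, define $\theta$ and $q$ by
\[
\frac1p=\frac\theta q+\frac{1-\theta}r,\qquad \frac12=\frac\theta q+(1-\theta).
\]
As $r\to\infty$, we have $\theta\to\frac12+\frac1p\in(0,1)$ and
$q\to\frac p2+1>2$. So we can fix $r$ such that $0<\theta<1$, $q>2$ and
$\eps:=\theta\alpha(q)-(1-\theta)/r>0$. Interpolation now gives
\begin{equation}\label{vv}
\|T\|_{L^p(\ell^2)\to L^p(X;\ell^2)}\lesssim R^{-\frac1p-\eps}.
\end{equation}

\emph{Step 2: integration over all $s>0$.}
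Let $\psi\in C_c^\infty(\R\setminus\{0\})$ equal $1$ on a sufficiently large
compact set, and put
\[
f_{n,j}=\psi(2^{n+j}D_1/R)\,\psi(2^{n+\lfloor jb\rfloor}D_2/R)f .
\]
Then $\kappa_R(2^ns\delta_jD)f=\kappa_R(2^ns\delta_jD)f_{n,j}$ for $1\le s\le2$,
and this function has frequencies $|\xi_1|\approx2^{-n-j}R$. Use (B), then
\eqref{vv} dilated by $2^n$, and then $p\ge2$:
\begin{equation}\label{alls}
\begin{aligned}
\int_0^\infty\|\kappa_R^\sharp(sD)f\|_p^p\frac{ds}s
&\lesssim\sum_{n\in\Z}\int_1^2
\Big\|\Big(\sum_j|\kappa_R(2^ns\delta_jD)f_{n,j}|^2\Big)^{1/2}\Big\|_p^p\,ds\\
&\lesssim R^{-1-p\eps}\sum_n\Big\|\Big(\sum_j|f_{n,j}|^2\Big)^{1/2}\Big\|_p^p\\
&\le R^{-1-p\eps}\Big\|\Big(\sum_{n,j}|f_{n,j}|^2\Big)^{1/2}\Big\|_p^p
\lesssim R^{-1-p\eps}\|f\|_p^p .
\end{aligned}
\end{equation}
The last step is (B) again. It applies because $b>1$, so that the map
$(n,j)\mapsto(n+j,n+\lfloor jb\rfloor)$ has bounded multiplicity.

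\emph{Step 3: the supremum.}
The fundamental theorem of calculus, on intervals of length $1/R$ in the
variable $\log s$, gives
\[
\sup_{s>0}|F(s)|^p\lesssim
R\int_0^\infty\big(|F(s)|^p+|R^{-1}sF'(s)|^p\big)\frac{ds}s .
\]
Take $F(s)=\kappa_R^\sharp(sD)f(x)$. Then
$sF'(s)=(\xi\cdot\nabla\kappa_R)^\sharp(sD)f(x)$, and
\[
R^{-1}\xi\cdot\nabla\kappa_R
=R^{-1}\kappa_R[\xi\cdot\nabla\beta,\phi]
-i\kappa_R[\xi_1\beta,t\phi]-i\kappa_R[\xi_2\beta,\gamma\phi].
\]
Integrate in $x$, and apply \eqref{alls} to $\kappa_R$ and to these three
symbols. This proves the proposition.
\end{proof}

\section{Proof of the local smoothing estimate}\label{s:ls}

It remains to prove Lemma~\ref{ls}. We may assume that $R$ is large, and we put
$N=\sqrt R$.

\subsection*{Reductions}
It suffices to prove the lemma with $\|f\|_4+\|f\|_2$ on the right. Indeed, for
$1\le s\le2$ the kernel of $\kappa_R(sD)$ has $L^1$ norm $O(R^{-1})$ outside a
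fixed ball, so this tail can be discarded. The truncated operator maps the
restrictions of $f$ to unit lattice squares to functions with boundedly
overlapping supports. On a unit square, the $L^2$ norm is at most the $L^4$ norm.

We may also assume that $\beta$ is supported in one quadrant and $\phi$ in one
half-line. Write $\omega=\xi_1/\xi_2$, so that the phase in \eqref{kappa} is
$-\xi_2(\omega t+\gamma(t))$. The function $-\gamma'$ maps our half-line
diffeomorphically onto $(0,\infty)$ or $(-\infty,0)$. If $\omega$ has the other
sign, there is no critical point. Then $|\kappa_R|\lesssim R^{-10}$, and the
lemma follows by interpolating between $L^2$ and $L^\infty$.

Otherwise there is exactly one critical point $t(\omega)$, and it is
nondegenerate. Stationary phase gives
\[
\kappa_R(\xi)=R^{-1/2}a_R(\xi/R)e^{i\Psi(\xi)},\qquad
\Psi(\xi)=\xi_2h(\omega),\qquad h(\omega)=-\omega t(\omega)-\gamma(t(\omega)),
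\]
where the $a_R$ are supported in $\supp\beta$ and bounded in $C^\infty$. Note
that $h''(\omega)=1/\gamma''(t(\omega))\ne0$. The operators $a_R(sD/R)$ are
uniformly bounded on $L^4$. Let $\eta$ be smooth, compactly supported in the
open quadrant, and equal to $1$ on $\bigcup_{1\le s\le2}s^{-1}\supp\beta$. Since
$R^{-1/2}N^{9/20}=R^{-1/4-1/40}$, it suffices to prove
\begin{equation}\label{goal}
\big\|e^{is\Psi(D)}\eta(D/R)f\big\|_{L^4(X)}^4
\lesssim N^{9/5}\big(\|f\|_4^4+\|f\|_2^4\big).
\end{equation}
All slopes $\omega$ below lie in a fixed compact interval $J$ on which $h$ is
smooth and $|h''|\approx1$.

\subsection*{Step 1: sectors}
Choose $\zeta\in C_c^\infty(-1,1)$ with $\sum_{\nu\in\Z}\zeta(\cdot-\nu)=1$. Let
$\eta_\nu(\xi)=\eta(\xi/R)\zeta(N\omega-\nu)$ and $f_\nu=\eta_\nu(D)f$. Only
$O(N)$ indices $\nu$ occur. Put
\begin{gather*}
\omega_\nu=\nu/N,\qquad v(\omega)=\big(h'(\omega),\,h(\omega)-\omega h'(\omega)\big),
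\qquad v_\nu=v(\omega_\nu),\\
h_\nu(z)=h(\omega_\nu+z)-h(\omega_\nu)-h'(\omega_\nu)z .
\end{gather*}
Then
\begin{equation}\label{taylor}
\Psi(\xi)-v_\nu\cdot\xi=\xi_2\,h_\nu(\omega-\omega_\nu).
\end{equation}

Use the linear coordinates $y=((\xi_1-\omega_\nu\xi_2)/N,\ \xi_2/N^2)$, in which
$N\omega-\nu=y_1/y_2$. In these coordinates the $\eta_\nu$ are bounded in
$C^\infty$ and supported in a fixed compact subset of $\{y_2\ne0\}$. In
particular $\|f_\nu\|_\infty\lesssim\|f\|_\infty$. Plancherel's theorem and
interpolation give
\begin{equation}\label{orth}
\sum_\nu\|f_\nu\|_2^2\lesssim\|f\|_2^2,\qquad
\sum_\nu\|f_\nu\|_4^4\lesssim\|f\|_4^4 .
\end{equation}
The function \eqref{taylor} equals $N^2y_2h_\nu(y_1/(Ny_2))$. It is bounded in
$C^\infty$ on a fixed neighbourhood of that compact set, because
$h_\nu(0)=h_\nu'(0)=0$. Inserting a cutoff to this neighbourhood and integrating
by parts four times in $y$, we obtain
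\[
|e^{is\Psi(D)}f_\nu(x)|\le(1+|s|)^4\,(w_\nu*|f_\nu|)(x+sv_\nu),\qquad s\in\R,
\]
where $w_\nu\ge0$ is independent of $s$ and $\|w_\nu\|_1\lesssim1$.

Let $\rho$ be a Schwartz function on $\R$ with $|\rho|\ge1$ on $[1,2]$ and with
$\widehat\rho$ compactly supported. Put
$F_\nu(x,s)=\rho(s)e^{is\Psi(D)}f_\nu(x)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{transport}
|F_\nu(x,s)|^2\lesssim(1+s^2)^{-1/2}G_\nu(x+sv_\nu),\qquad G_\nu=w_\nu*|f_\nu|^2 .
\end{equation}
We prove \eqref{goal} by establishing the two inequalities
\begin{equation}\label{two}
\int_{\R^3}\Big|\sum_\nu F_\nu\Big|^4
\lesssim N\int_{\R^3}\Big(\sum_\nu|F_\nu|^2\Big)^2
\lesssim N^{9/5}\big(\|f\|_4^4+\|f\|_2^4\big).
\end{equation}

\subsection*{Step 2: the first inequality}
Fix $\nu$. We claim that the Fourier supports in $\R^3$ of the products
$F_\nu F_\mu$ have bounded overlap as $\mu$ varies. The Fourier support of
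$F_\mu$ lies in $\{(\xi,\tau):\xi\in\supp\eta_\mu,\ \tau=\Psi(\xi)+O(1)\}$.
Consider the linear forms
\[
L_1=\xi_1-\omega_\nu\xi_2,\qquad L_2=\tau-v_\nu\cdot\xi .
\]
By \eqref{taylor}, $L_1=O(N)$ and $L_2=O(1)$ on the Fourier support of $F_\nu$.
So at each point of the Fourier support of $F_\nu F_\mu$ we have
\[
L_1=rz+O(N),\qquad L_2=rh_\nu(z)+O(1),
\]
for some $r$ and $z$ with $|r|\approx N^2$ and $|Nz-(\mu-\nu)|\le1$. If
$|\mu-\nu|$ exceeds a large constant, then $|L_1|\approx N^2|z|$ and
$L_2-L_1h_\nu(z)/z=O(N|z|)$. Hence
\[
L_2/L_1=h_\nu(z)/z+O(1/N).
\]
The derivative of $h_\nu(z)/z$ is $\int_0^1t\,h''(\omega_\nu+tz)\,dt$, which has
constant sign and size $\approx1$. So $L_2/L_1$ determines $z$ up to $O(1/N)$,
and $\mu$ up to $O(1)$. This proves the claim.

The Cauchy--Schwarz inequality in $\nu$ and Plancherel's theorem now give
\[
\Big\|\sum_{\nu,\mu}F_\nu F_\mu\Big\|_2^2
\lesssim N\sum_\nu\Big\|\sum_\mu F_\nu F_\mu\Big\|_2^2
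\lesssim N\sum_{\nu,\mu}\|F_\nu F_\mu\|_2^2 .
\]
This is the first inequality in \eqref{two}.

\subsection*{Step 3: the second inequality}
By \eqref{transport}, Plancherel's theorem in $x$, and the formula
$\int e^{is\lambda}(1+s^2)^{-1}ds=\pi e^{-|\lambda|}$,
\begin{equation}\label{planch}
\int_{\R^3}\Big(\sum_\nu|F_\nu|^2\Big)^2\lesssim
\int_{\R^2}\sum_{\nu,\mu}|\widehat G_\nu(\xi)|\,|\widehat G_\mu(\xi)|\,
e^{-|\xi\cdot(v_\nu-v_\mu)|}\,d\xi .
\end{equation}
By \eqref{orth}, the disc $|\xi|\le N^{2/5}$ contributes at most
\[
\pi N^{4/5}\Big(\sum_\nu\|G_\nu\|_1\Big)^2\lesssim N^{4/5}\|f\|_2^4 .
\]

Now fix $\xi$ with $|\xi|>N^{2/5}$, and regard $\omega$ as a free variable in
$J$. Let $\omega_*\in J$ minimize $|\xi_1-\omega\xi_2|$. By Cramer's rule,
\[
|\xi|\,|\omega-\omega_*|\lesssim|\xi_1-\omega\xi_2|+|\xi_1-\omega_*\xi_2|
\le2|\xi_1-\omega\xi_2| .
\]
Since $v'(\omega)=h''(\omega)(1,-\omega)$, it follows that
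$|\xi\cdot v'(\omega)|\gtrsim|\xi|\,|\omega-\omega_*|$. So $\xi\cdot v(\omega)$
is monotone on each side of $\omega_*$, and the preimage of any unit interval
consists of at most two intervals of length $O(|\xi|^{-1/2})$. The points
$\omega_\nu$ are $1/N$-separated, and therefore
\[
\sup_\mu\sum_\nu e^{-|\xi\cdot(v_\nu-v_\mu)|}\lesssim1+N|\xi|^{-1/2}\lesssim N^{4/5}.
\]
By Schur's test and \eqref{orth}, the region $|\xi|>N^{2/5}$ contributes to
\eqref{planch} at most a constant times
\[
N^{4/5}\sum_\nu\|G_\nu\|_2^2\lesssim N^{4/5}\sum_\nu\|f_\nu\|_4^4
\lesssim N^{4/5}\|f\|_4^4 .
\]
This proves \eqref{two}, and with it Lemma~\ref{ls} and the theorem. \qed

\end{document}
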